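\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\KB}{\operatorname{KB}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\Ih}{\mathit{Ih}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Intersection Koszul-Brylinski Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
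We extend Koszul-Brylinski homology from holomorphic Poisson manifolds to complex Poisson spaces with arbitrary singularities, and we prove that the Evens-Lu-Weinstein pairing is nondegenerate on every compact one. On a noncompact space, duality holds exactly under the Hausdorff condition familiar from Serre duality. We also determine the effect of small resolutions, finite quotients and Poisson blow-ups, and we compute the homology of projective varieties and of a singular non-K\"ahler fourfold.
\end{abstract}
\maketitle

\section{Introduction}

Koszul~\cite{Koszul} and Brylinski~\cite{Brylinski} attached to a Poisson manifold the homology of the operator $\partial_\pi=\iota_\pi\partial-\partial\iota_\pi$, and Evens, Lu \& Weinstein~\cite{ELW} defined a pairing on it. Sti\'enon~\cite[Theorem~6.4]{Stienon} proved that the pairing
\[ H_k(X,\pi)\otimes H_{2n-k}(X,\pi)\to\CC \]
is nondegenerate when $X$ is a compact holomorphic Poisson manifold of dimension $n$. His proof uses Block's duality for elliptic Lie algebroids~\cite{Block}. Chen, Sti\'enon \& Xu~\cite{CSX} extended the result to more general Maurer-Cartan elements; see also Chemla's duality theorem for holomorphic Lie algebroids~\cite{Chemla}. In all these results $X$ is smooth. On a singular space, the complex of K\"ahler forms violates duality even for $\pi=0$ (Example~\ref{ex:kahler}).

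In this paper we remove the smoothness and compactness hypotheses. For any reduced complex Poisson space of pure dimension $n$, we define groups $\IH_k(X,\pi)$ which coincide with $H_k(X,\pi)$ when $X$ is smooth. Our main result, Theorem~\ref{thm:main}, is that the Evens-Lu-Weinstein pairing extends to these groups and is nondegenerate whenever $X$ is compact. For noncompact $X$, it gives a necessary and sufficient condition for duality with the compactly supported groups. We assume nothing about the singularities, and $X$ need not be K\"ahler or embeddable in a manifold. The bracket need not lift to a resolution, nor extend to a Poisson bracket on an ambient manifold.

The construction twists the Hodge filtration of Saito's intersection complex~\cite{MHP,MHM} by $e^{\iota_\pi}$. On manifolds this twist is well known: see Fiorenza \& Manetti~\cite{FM}, Dotsenko, Shadrin \& Vallette~\cite{DSV}, and the Hodge theory of log Poisson manifolds which Lindberg \& Pym~\cite{LP} developed from ideas of Katzarkov, Kontsevich \& Pantev. Singular varieties have been approached through Poisson resolutions, which are available only in special cases~\cite{LMPZ}. We instead extend $\pi$ locally to an ambient bivector field. This extension is neither unique nor Poisson, but both defects lie in the ideal of $X$, which lowers the Hodge filtration by just the amount needed.

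We then show that $\IH_*(X,\pi)$ is computed by any small Poisson resolution, and that it is the invariant part of the homology upstairs for a finite quotient (Theorem~\ref{thm:small}). We also prove the blow-up formula for all Poisson blow-ups of manifolds (Theorem~\ref{thm:blowup}). Chen, Chen, Yang \& Yang~\cite{CCYY} obtained it for compact manifolds when the centre has trivial transverse Poisson structure and satisfies the $\partial\db$-lemma; see also Meng~\cite{Meng}. For other homology theories of singular Poisson varieties, see Fresse~\cite{Fresse} and Etingof \& Schedler~\cite{ES}.

\section{The intersection Hodge module}

Throughout, $X$ is a reduced, second countable complex space of pure dimension $n$. A \emph{chart} is a closed embedding of an open subset $U\subset X$ into a complex manifold $P$. We write $I_P$ for the ideal of $U$, restrict all sheaves from $P$ to $U$, and shrink $U$ whenever convenient. A morphism of charts is a holomorphic map commuting with the embeddings. The product of two charts is a chart, through the diagonal embedding, and its projections are morphisms.

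The Spencer complex of a filtered right $\DD_P$-module $M$ is given by
\[ \DR_P(M)^{-k}=M\otimes\wedge^kT_P,\qquad F_p\DR_P(M)^{-k}=F_{p-k}M\otimes\wedge^kT_P .\]
A filtered chain map is a \emph{graded quasi-isomorphism} if it induces a quasi-isomorphism on each $\gr^F_p$.

Let $(M_P,F)$ be the filtered right $\DD_P$-module underlying the intersection Hodge module of $U$. We use the following results of Saito (\cite[\S\S2.4, 3.2, 5.1--5.3]{MHP} and \cite[\S\S2--3]{MHM}).

\begin{itemize}
\item[(S1)] The filtration is good, and $I_PF_pM_P\subset F_{p-1}M_P$. No nonzero section of $M_P$ is supported on a nowhere dense analytic subset of $U$. The filtered module $M_P$ is the direct sum of the modules of the irreducible components. Over $X_\reg$ it is the filtered direct image of $\omega_X$, with $F_{-n-1}\omega_X=0$ and $F_{-n}\omega_X=\omega_X$. Its Spencer complex is the intersection complex, normalized to be $\CC[n]$ on $X_\reg$.
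\item[(S2)] The formation of $M_P$ is compatible with isomorphisms of charts and with filtered direct image under closed embeddings of charts. If $\Delta$ is a disc, the module of $U\times\Delta\subset P\times\Delta$ is $M_P\boxtimes\omega_\Delta$.
\item[(S3)] The filtered dual of $(M_P,F)$ is strict, concentrated in degree $0$, and isomorphic to $(M_P,F_{\bullet-n})$.
\item[(S4)] The direct image of a polarizable Hodge module under a projective map is strict, and its cohomology modules underlie polarizable Hodge modules. A polarizable Hodge module with strict support is determined by its generic variation of Hodge structure.
\end{itemize}

By (S1), $F_{-n-1}M_P=0$. Since $F$ is good, $\gr^F_r\DR_P(M_P)$ is locally acyclic for $r\gg0$.

\begin{defn}
A filtered right $\DD_P$-module $M$ is \emph{admissible} if $I_PF_pM\subset F_{p-1}M$, and $F_pM\cdot\xi\subset F_pM$ for every local vector field $\xi$ on $P$ tangent to $X$.
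\end{defn}

\begin{lem}\label{lem:adm}
The module $M_P$ is admissible.
\end{lem}

\begin{proof}
Let $\phi_t$ be the local flow of $\xi$. The local biholomorphism $(x,t)\mapsto(\phi_t(x),t)$ of $P\times\Delta$ preserves $U\times\Delta$ and carries $\partial_t$ to $\partial_t+\xi$. The action of $\partial_t$ preserves the filtration of $M_P\boxtimes\omega_\Delta$. By (S2), so does the action of $\partial_t+\xi$, and hence that of $\xi$.
\end{proof}

Let $\rho:P'=P\times R\to P$ be a projection of charts. Locally it has a section which is a morphism of charts. Let $t$ be fibre coordinates vanishing on this section. By (S2), $M_{P'}=M_P[\partial_t]$, and $\DR_{P'}(M_{P'})$ is the tensor product of $\DR_P(M_P)$ with the Koszul complex of $\CC[\partial_t]$. Setting $\partial_t=0$ in both $M_{P'}$ and $\wedge T_{P'}$ gives an $\OO_P$-linear graded quasi-isomorphism
\begin{equation}\label{eq:proj}
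\rho_*:\DR_{P'}(M_{P'})\to\DR_P(M_P).
\end{equation}
Over $X_\reg$ this is the canonical map induced by $\rho$. By (S1), it is therefore independent of the section and transitive in $\rho$.

We shall glue complexes as follows. An \emph{atlas} is a countable family of charts $P_i$, together with a locally finite family of closed sets $Z_i\subset X$, each contained in the domain of $P_i$, whose interiors $U_i$ cover $X$. For a finite nonempty set of indices $J$, put $P_J=\prod_{i\in J}P_i$ and $U_J=\bigcap_{i\in J}U_i$. Let $J(x)=\{i:x\in Z_i\}$, so that $J(y)\subset J(x)$ for $y$ near $x$.

Suppose that each chart carries a complex $C_P$, and that projections induce transitive quasi-isomorphisms $C_{P'}\to C_P$. Let $C_X$ be the sheaf of families of germs $s_x\in(C_{P_{J(x)}})_x$ which, near each point $x$, are induced by one section of $C_{P_{J(x)}}$. Its stalk at $x$ is $(C_{P_{J(x)}})_x$. So there are compatible quasi-isomorphisms
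\begin{equation}\label{eq:glue}
C_X|_{U_J}\to C_{P_J}.
\end{equation}
Comparing two atlases with their union shows that $C_X$ is well defined in the derived category.

\section{Complex Poisson spaces}

From now on, $\OO_X$ is a sheaf of Poisson algebras, whose bracket we denote by $\pi$. A \emph{lift} of $\pi$ to a chart $P$ is a local bivector field $\Lambda$ such that $\Lambda(df,dg)|_X=\{f|_X,g|_X\}$. In coordinates, one takes for $\Lambda^{ij}$ any skew-symmetric extension of $\{x_i,x_j\}$. The following properties are immediate.
\begin{itemize}
\item[(L1)] Two lifts differ by a section of $I_P\wedge^2T_P$.
\item[(L2)] The vector fields $\Lambda^\sharp(df)$ are tangent to $X$.
\item[(L3)] The Schouten bracket $[\Lambda,\Lambda]$ lies in $I_P\wedge^3T_P$.
\item[(L4)] Given lifts $\Lambda_P$ and $\Lambda_Q$ to two charts, there is a lift to $P\times Q$ of the form $\Lambda_P+\Lambda_{\mathrm{mix}}+\Lambda_Q$, with $\Lambda_{\mathrm{mix}}$ a section of $T_P\wedge T_Q$.
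\end{itemize}

For a bounded filtered complex $(C,d,F)$, set
\[ G_q=\bigoplus_{m\equiv q\ (2)}F_{(q-m)/2}C^m .\]
Then $G_{q-2}\subset G_q$ and $dG_q\subset G_{q+1}$.

\begin{defn}
A \emph{twist} of $C$ is a family of subsheaves $G^\pi_q\subset C$ such that $dG^\pi_q\subset G^\pi_{q+1}$ and, locally, $G^\pi_q=e^{\iota}G_q$ for some operator $\iota$ of degree $-2$.
\end{defn}

\begin{prop}\label{prop:twist}
Let $M$ be an admissible module, and let $\iota$ be exterior multiplication by a lift $\Lambda$ on $\DR_P(M)$. Then $G^\pi_q=e^\iota G_q$ is independent of $\Lambda$ and defines a twist.
\end{prop}

\begin{proof}
Here $G_q$ is the sum of the sheaves $F_aM\otimes\wedge^kT_P$ with $2a+k=q$. Say that an operator has weight $w$ if it maps each $G_q$ into $G_{q+w}$. In coordinates, let $\theta_i=\partial_i\wedge$, let $\epsilon_i$ be contraction with $dx_i$, and let $-\nabla_i$ be the right action of $\partial_i$ on $M$. These operators have weights $1$, $-1$ and $2$ respectively. By admissibility, sections of $I_P$ have weight $-2$, and vector fields tangent to $X$ act on $M$ with weight $0$.

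By (L1), changing $\Lambda$ adds to $\iota$ an operator of weight $0$ which commutes with $\iota$. Its exponential preserves $G_q$, which proves independence.

Up to sign, $d=\sum\epsilon_k\nabla_k$, while $\iota=\frac12\sum\Lambda^{ij}\theta_i\theta_j$. One finds
\begin{align*}
[d,\iota]&=\sum\theta_j\Lambda^{kj}\nabla_k+\tfrac12\sum(\partial_k\Lambda^{ij})\,\epsilon_k\theta_i\theta_j,\\
[[d,\iota],\iota]&=\sum\Lambda^{kl}(\partial_k\Lambda^{ij})\,\theta_l\theta_i\theta_j ,
\end{align*}
and the next commutator vanishes. The first operator has weight $1$ by (L2). The second is exterior multiplication by a multiple of $[\Lambda,\Lambda]$, so it has weight $3-2=1$ by (L3). Hence $e^{-\iota}de^{\iota}=d+[d,\iota]+\frac12[[d,\iota],\iota]$ has weight $1$.
\end{proof}

\section{Intersection Koszul-Brylinski homology}

To a twisted complex $C$ we attach the complex
\[ \KB(C)^q=G^\pi_q/G^\pi_{q-2}, \]
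with differential induced by $d$. A filtered chain map which locally commutes with suitable choices of $\iota$ induces a map of these complexes.

\begin{lem}\label{lem:compare}
The complex $\KB(C)$ has a natural decreasing filtration, finite in each degree, with graded pieces $(\gr^F_pC)[-2p]$. Hence a graded quasi-isomorphism commuting with $\iota$ induces a quasi-isomorphism on $\KB$. Replacing $\iota$ by $-\iota$ does not change $\KB(C)$, up to natural isomorphism.
\end{lem}

\begin{proof}
The $p$-th step of the filtration is the image of $G_q^\pi\cap C^{\le q-2p}$. The graded pieces are as stated because $e^\iota-1$ lowers the degree in $C$. For the last claim, multiply the component of degree $m$ of a section of $G_q^\pi$ by $(-1)^{(q-m)/2}$. This commutes with $d$ and carries $e^\iota G_q$ to $e^{-\iota}G_q$.
\end{proof}

Write $\cK_P=\KB(\DR_P(M_P))$. Its terms are coherent $\OO_X$-modules, they vanish in degrees below $-2n$, and its differential is a differential operator of order at most one. The map~\eqref{eq:proj} commutes with $\iota$ for lifts as in (L4). It therefore induces an $\OO_X$-linear quasi-isomorphism $\cK_{P'}\to\cK_P$, and the complexes $\cK_P$ glue to a complex $\cK_X$.

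\begin{defn}
The \emph{intersection Koszul-Brylinski homology} of $(X,\pi)$ and its compactly supported version are
\[ \IH_k(X,\pi)=\HH^{-k}(X,\cK_X),\qquad \IH^c_k(X,\pi)=\HH_c^{-k}(X,\cK_X).\]
\end{defn}

If $X$ is smooth, take $P=X$ and $\Lambda=\pi$. Then $\DR_X(\omega_X)=\Omega_X^\bullet[n]$ and $\iota=\pm\iota_\pi$. The operator $e^\iota$ identifies $\cK_X^q$ with $\Omega_X^{-n-q}$, and the differential with $\pm\partial_\pi$. Thus $\IH_k(X,\pi)=H_k(X,\pi)$, with the indexing of~\cite{Stienon}: the group $H^b(X,\Omega^a_X)$ contributes to $k=n+a-b$.

For compact $X$, let $\Ih^{a,b}=\dim\HH^{a+b-n}(X,\gr^F_{-a}\DR)$, where $\gr^F_{-a}\DR$ is obtained by gluing. Let $\IH^j(X)$ denote intersection cohomology with complex coefficients.

\begin{thm}\label{thm:euler}
Let $X$ be compact. Then $\IH_*(X,\pi)$ is finite dimensional, and
\begin{gather*}
\sum_k(-1)^k\dim\IH_k(X,\pi)=(-1)^n\sum_j(-1)^j\dim\IH^j(X),\\
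\sum_j\dim\IH^j(X)\le\sum_k\dim\IH_k(X,\pi)\le\sum_{a,b}\Ih^{a,b}.
\end{gather*}
If $X$ is projective, then $\dim\IH_k(X,\pi)=\sum_{n+a-b=k}\Ih^{a,b}$ for every $\pi$.
\end{thm}

\begin{proof}
The complexes $\gr^F_p\DR$ are bounded, have coherent cohomology, and are acyclic for all but finitely many $p$. Lemma~\ref{lem:compare} gives a spectral sequence from their hypercohomology to $\IH_*(X,\pi)$. The filtration $F$ gives another one, with the same initial terms, converging to $\IH^{*+n}(X)$. This proves finiteness, the first formula and the upper bound.

The sheaves $G^\pi_q$ glue to a complex $\mathcal G$ which is bounded below. The inclusions $G^\pi_{q-2}\subset G^\pi_q$ define an injective endomorphism $u$ of degree $2$, with cokernel $\cK_X$. The graded $\CC[u]$-module $H=\HH^*(X,\mathcal G)$ is bounded below, and $H/uH$ injects into $\IH_*(X,\pi)$. So $H$ is finitely generated, of rank at most $\dim\IH_*(X,\pi)$. Inverting $u$ turns $\mathcal G$ into the $2$-periodization of the intersection complex. Since $X$ is compact, the rank of $H$ is therefore $\sum_j\dim\IH^j(X)$.

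If $X$ is projective, the two bounds agree by (S4), so the first spectral sequence degenerates.
\end{proof}

The next lemma will be used both for duality and for direct images.

\begin{lem}\label{lem:trunc}
Let $Q$ be a chart and $E$ a bounded complex of filtered right $\DD_Q$-modules. Assume that each $F_pE$ has cohomology only in degree $0$, that $F_pN=\cH^0(F_pE)$ injects into $N=\cH^0(E)$, and that $N$ is admissible. Assume that $\DR_Q(E)$ has a twist given locally by $\iota=\iota'\pm\Lambda_Q\wedge$, where $\Lambda_Q$ is a lift of $\pi$ and $\iota'$ strictly lowers the degree in $E$. Then there are natural quasi-isomorphisms
\[ \KB(\DR_QE)\leftarrow\KB(\DR_Q\tau_{\le0}E)\to\KB(\DR_QN).\]
\end{lem}

\begin{proof}
The operator $\Lambda_Q\wedge$ acts only on the factor $\wedge T_Q$, so it preserves $\DR_Q\tau_{\le0}E$. The operator $\iota'$ sends this subcomplex into the part of negative degree in $E$, which is contained in the subcomplex and is killed by the map to $\DR_QN$. Hence the subcomplex inherits a twist. Both arrows are induced by graded quasi-isomorphisms commuting with $\iota$, where $\iota=\pm\Lambda_Q\wedge$ on $\DR_QN$. Apply Lemma~\ref{lem:compare}.
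\end{proof}

\section{The dual complex}

In this section we prove that $\cK_P$ is locally self-dual. To make the duality natural enough to glue, we use two charts at once.

Let $Q$ be a chart of dimension $\ell$. Let $K_Q$ be the complex of currents of bidegree $(\ell,\bullet)$, placed in degrees $-\ell,\dots,0$. It is a resolution of $\omega_Q[\ell]$ by right $\DD_Q$-modules. For an $\OO_Q$-module $L$ supported on $U$, put $L^\vee=\mathcal Hom_{\OO_Q}(L,K_Q)$. This is a complex of fine sheaves.

By theorems of Malgrange~\cite[Chapters~VI and~VII]{Malgrange}, the stalks of $K_Q$ are injective over $\OO_Q$, and the sheaves $\cA_Q^{0,j}$ of smooth forms are flat. Moreover, for coherent $L$, the sections of the resolution $L\otimes\cA_Q^{0,\bullet}$ over $U$ form a complex of Fr\'echet spaces, whose topological dual is $\Gamma_c(U,L^\vee)$.

A first order differential operator $\phi:L\to L'$ extends to these resolutions by
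\[ \phi(l\otimes a)=\phi(l)\otimes a+\sum_j[\phi,y_j](l)\otimes\partial a/\partial y_j ,\]
where $y$ are coordinates on $Q$. It has a transpose $L'^\vee\to L^\vee$, defined by the action of $\DD_Q$ on $K_Q$. A morphism of charts acts by pull-back of forms and by push-forward of currents supported on $U$. The chain rule shows that these operations are compatible. For a filtered complex $C$, we let $C^\vee$ denote the union of the complexes
\[ F_pC^\vee=(C/F_{-p-1}C)^\vee, \]
as in Saito's duality for filtered differential complexes (\cite[\S2.4]{MHP}; see also \cite[\S3]{CDO}).

\begin{lem}\label{lem:ML}
Let $L$ be the union of an increasing sequence of coherent $\OO_Q$-modules $L_r$.
\begin{enumerate}
\item If a submodule $L'$ meets every $L_r$ in a coherent sheaf, then $L^\vee\to L'^\vee$ is surjective.
\item If $L$ is a bounded $\OO_Q$-linear complex and the $L_r$ are subcomplexes, with $L_r/L_{r-1}$ acyclic for $r>r_0$, then $L^\vee\to L_{r_0}^\vee$ is a quasi-isomorphism.
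\end{enumerate}
\end{lem}

\begin{proof}
By injectivity and fineness, $\Gamma(W,(-)^\vee)$ is exact on coherent sheaves for every open set $W$. For (1), extend a homomorphism successively to each $L'+L_r$. For (2), $\Gamma(W,L^\vee)$ is the limit of the complexes $\Gamma(W,L_r^\vee)$, whose transition maps are surjective quasi-isomorphisms for $r\ge r_0$.
\end{proof}

Let $P$ and $Q$ be two charts of $U$. Put $C=\DR_P(M_P)$ and $I=I_{P\times Q}$, and define
\[ V=M_P\otimes_{\OO_P}\OO_{P\times Q},\qquad F_pV=\sum_{k\ge0}I^k\,(F_{p+k}M_P\otimes\OO_{P\times Q}).\]
This is a right $\DD_P$-module and a left $\DD_Q$-module. Set
\[ E=\DR_P(V),\qquad S=\Omega_Q^\bullet\otimes E,\qquad F_p(\Omega_Q^j\otimes E)=\Omega^j_Q\otimes F_{p+j}E .\]
Thus $E$ is a complex of filtered left $\DD_Q$-modules, and $S$ is its de Rham complex.

Both complexes are contravariant in $Q$. They are also covariant under projections $P'\to P$. Indeed, the infinitesimal neighbourhoods of $U$ in $P'$ are finite over $P$, so that $M_{P'}\otimes_{\OO_{P'}}\OO_{P'\times Q}=M_{P'}\otimes_{\OO_P}\OO_{P\times Q}$, and we can apply~\eqref{eq:proj}.

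Locally, choose a morphism of charts $s:P\to Q$ and put $t=y-s(x)$. Then $I=(I_P,t)$. Since $I_P$ lowers the filtration of $M_P$, Taylor expansion in $t$ gives
\begin{equation}\label{eq:taylor}
V/F_pV=\bigoplus_\beta\,(M_P/F_{p+|\beta|}M_P)\,t^\beta .
\end{equation}

\begin{lem}\label{lem:S}
The lifts of $\pi$ to $P\times Q$ define a twist of $S$. The inclusion $C\to S$ induces a quasi-isomorphism $\KB(S)^\vee\to\cK_P^\vee$, where duals are taken on $Q$.
\end{lem}

\begin{proof}
Up to shifts of degree and filtration, $S$ is the Spencer complex of the right $\DD_{P\times Q}$-module $V\otimes\omega_Q$. We check that this module is admissible. The ideal $I$ lowers the filtration by definition. A vector field tangent to $X$ is, modulo $I\,T_{P\times Q}$, a field $\xi$ tangent to $X$ which projects to a field $\xi_P$ on $P$. Sections of $I\,T_{P\times Q}$ preserve $F$. So does $\xi$, because it preserves $I$, and $\xi_P$ preserves $F_\bullet M_P$ by Lemma~\ref{lem:adm}. Proposition~\ref{prop:twist} now gives the twist.

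For a lift as in (L4), the inclusion $C\to S$ commutes with $\iota$, since contraction with $T_Q$ kills $\Omega_Q^0\otimes E$. By~\eqref{eq:taylor}, $\gr^FS$ is the tensor product of $\gr^FC$ with the polynomial de Rham complex in $t$. So $\gr^F_pC\to\gr_p^FS$ is locally an $\OO_X$-linear homotopy equivalence, and its transpose is a quasi-isomorphism. We conclude with the filtration of Lemma~\ref{lem:compare}, which is locally split as a filtration of $\OO_X$-modules.
\end{proof}

\begin{prop}\label{prop:N}
Each complex $F_pE^\vee$ has cohomology only in degree $0$. There is an isomorphism of right $\DD_Q$-modules $\cH^0(E^\vee)\cong M_Q$ which identifies $\cH^0(F_pE^\vee)$ with $F_{p-n}M_Q$. It is natural under projections in both $P$ and $Q$.
\end{prop}

\begin{proof}
\emph{Independence of $P$.} Fix $p$, put $L=E/F_{-p-1}E$, and let $L_r$ be the image of $F_rC\otimes\OO_{P\times Q}$ in $L$. By~\eqref{eq:taylor}, $L_r$ is a subcomplex which is coherent over $\OO_Q$, and
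\[ L_r/L_{r-1}=\gr^F_rC\otimes_{\OO_X}\OO_{X\times Q}/(t)^{r+p+1} ,\]
with differential induced by that of $\gr^F_rC$. The second factor is locally free over $\OO_X$, and is zero if $r+p+1\le0$. The quotient is thus acyclic for $r$ larger than some $r_0$ independent of $p$. By Lemma~\ref{lem:ML}, $F_pE^\vee\to L_r^\vee$ is a quasi-isomorphism for $r\ge r_0$. The same formula shows that a projection $P'\to P$ induces a quasi-isomorphism on each $L_r$, hence on $F_pE^\vee$. Comparing two charts through their product, we see that the cohomology of $F_pE^\vee$ is canonically independent of $P$.

\emph{The case $P=Q$.} Now $t$ generates the ideal of the diagonal. So $L_r^\vee$ is the complex of differential operators $F_rC\to K_Q$ whose restriction to $F_qC$ has order at most $p+q$, for all $q\le r$. In other words,
\[ L_r^\vee=F_p\,\mathcal Hom_{\DD_Q}\big((F_rC,F)\otimes(\DD_Q,F),\,K_Q\otimes(\DD_Q,F)\big).\]
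For $r\ge r_0$, the first argument is a filtered resolution of $M_Q$ by coherent induced modules. Since $K_Q$ has injective stalks, the right-hand side computes $F_p$ of the filtered dual of $M_Q$ \cite[\S2.4]{MHP}. In both descriptions, $\DD_Q$ acts by composing an operator with the action on $K_Q$. Hence (S3) proves the vanishing statement, and gives locally a filtered isomorphism between $N_Q:=\cH^0(E^\vee)$ and $(M_Q,F_{\bullet-n})$.

\emph{Naturality.} A morphism of charts $Q'\to Q$ induces a map $N_{Q'}\to N_Q$. Transposing the pull-back map on $S$ shows that it extends to the Spencer complexes. Equivalently, it gives a $\DD_Q$-linear map $N_{Q'}\otimes_{\DD_{Q'}}\DD_{Q'\to Q}\to N_Q$.

Over $X_\reg$ we may use $X$ itself as a chart. For $P=Q=X$, the functions of the second variable give a chain map $\OO_Q[n]\to E$. By the polynomial Poincar\'e lemma, its transpose identifies $N_X$ with $\omega_X$. For general $Q$, the embedding $X_\reg\to Q$ therefore gives a $\DD_Q$-linear map $\nu_Q:M_Q\to N_Q$ over $X_\reg$, natural in $Q$. It is nonzero near every point, because $Q$ locally retracts onto $X_\reg$.

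The endomorphisms of $M_Q$ over $X_\reg$ are locally constant functions. So the isomorphism given by (S3) differs from $\nu_Q$ by a nonzero constant on each irreducible component, and we can rescale it to extend $\nu_Q$. By (S1), this extension is unique and inherits the naturality of $\nu_Q$.
\end{proof}

\begin{thm}\label{thm:local}
For any two charts $P$ and $Q$, there are a complex $\mathcal B_{P,Q}$ and quasi-isomorphisms
\[ \cK_Q[-2n]\longleftarrow\mathcal B_{P,Q}\longrightarrow\cK_P^\vee ,\]
where the dual is taken on $Q$. Under projections, this diagram is contravariant in $P$ and covariant in $Q$.
\end{thm}

\begin{proof}
The filtered complex $S^\vee$ is $\DR_Q(E^\vee)$. A degree count shows that
\[ G_wS^\vee=\bigoplus_j\mathcal Hom\big(S^{(j-w)}/G_{j-w-2}S,\;K_Q^j\big), \]
where $S^{(i)}$ is the sum of the terms of $S$ whose degree has the parity of $i$. Replacing $G$ by $G^\pi$ on the right defines a twist of $S^\vee$, given locally by minus the transpose of $\iota$. By Lemma~\ref{lem:ML}(1), which applies by~\eqref{eq:taylor}, we have $\KB(S^\vee)=\KB(S)^\vee$.

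Take a lift as in (L4). The operators defined by $\Lambda_P$ and $\Lambda_{\mathrm{mix}}$ lower the degree in $E$ by $2$ and $1$, so their transposes lower the degree in $E^\vee$. The transpose of contraction with $\Lambda_Q$ is $\pm\Lambda_Q\wedge$. By Proposition~\ref{prop:N}, Lemma~\ref{lem:trunc} applies to $E^\vee$. Put
\[ \mathcal B_{P,Q}=\KB(\DR_Q\tau_{\le0}E^\vee). \]
It maps quasi-isomorphically to $\KB(S)^\vee$, and so to $\cK_P^\vee$ by Lemma~\ref{lem:S}. It also maps quasi-isomorphically to $\KB(\DR_Q(M_Q,F_{\bullet-n}))=\cK_Q[-2n]$.

For lifts as in (L4), the maps induced by projections commute with $\iota$, so they preserve the twists. They also preserve the degree in $E^\vee$. Naturality thus follows from Proposition~\ref{prop:N}.
\end{proof}

\section{Evens-Lu-Weinstein duality}

\begin{thm}\label{thm:main}
Let $(X,\pi)$ be a reduced complex Poisson space of pure dimension $n$. The spaces $\IH_k(X,\pi)$ have natural locally convex topologies, and there is a natural pairing
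\[ \IH_k(X,\pi)\otimes\IH^c_{2n-k}(X,\pi)\to\CC \]
with the following properties.
\begin{enumerate}
\item The pairing maps $\IH^c_{2n-k}(X,\pi)$ onto the topological dual of $\IH_k(X,\pi)$. This map is injective if and only if $\IH_{k-1}(X,\pi)$ is Hausdorff.
\item If $X$ is compact, the pairing
\[ \IH_k(X,\pi)\otimes\IH_{2n-k}(X,\pi)\to\CC \]
is nondegenerate, and $\IH_k(X,\pi)=0$ unless $0\le k\le2n$.
\item If $X$ is smooth, it is the Evens-Lu-Weinstein pairing $\int_X(\zeta\wedge\eta)^{top}$, up to signs depending only on the bidegrees.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an atlas. Let $\Sigma$ be the set of pairs $\sigma=(J',J)$ of finite sets of indices with $\emptyset\ne J'\subset J$. Order it by
\[ (J_1',J_1)\le(J_2',J_2)\iff J_2'\subset J_1'\subset J_1\subset J_2 ,\]
and put $U_\sigma=U_J$, $P_\sigma=P_{J'}$ and $Q_\sigma=P_J$.

For $x\in X$, let $J_x=\{i:x\in U_i\}$. The finite poset $\{\sigma:x\in U_\sigma\}$ is contractible, because $(J',J)\le(J',J_x)\ge(J_x,J_x)$. Hence the sheaves
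\[ \mathcal Z_j=\bigoplus_{\sigma_0<\dots<\sigma_j}\CC_{U_{\sigma_j}}, \]
where each summand is extended by zero, form a resolution of $\CC_X$. So \v Cech complexes indexed by chains in $\Sigma$ compute hypercohomology, with or without compact supports.

The complex $\cK_{P_\sigma}\otimes\cA^{0,\bullet}_{Q_\sigma}$ on $U_\sigma$ is covariant in $\sigma$. By~\eqref{eq:glue}, it is a fine resolution of $\cK_X|_{U_\sigma}$, compatibly with $\sigma$. Therefore the total complex
\[ A=\prod_{\sigma_0<\dots<\sigma_j}\Gamma\big(U_{\sigma_j},\cK_{P_{\sigma_j}}\otimes\cA^{0,\bullet}_{Q_{\sigma_j}}\big) \]
is a complex of Fr\'echet spaces with $H^{-k}(A)=\IH_k(X,\pi)$. This defines the topology. The topological dual of $A$ is
\[ A'=\bigoplus_{\sigma_0<\dots<\sigma_j}\Gamma_c\big(U_{\sigma_j},\cK_{P_{\sigma_j}}^\vee\big),\]
with duals taken on $Q_{\sigma_j}$.

Theorem~\ref{thm:local} and~\eqref{eq:glue} give quasi-isomorphisms on $U_\sigma$,
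\[ \cK_X[-2n]\longrightarrow\cK_{Q_\sigma}[-2n]\longleftarrow\mathcal B_{P_\sigma,Q_\sigma}\longrightarrow\cK_{P_\sigma}^\vee ,\]
which are contravariant in $\sigma$. Extend these complexes by zero and take total complexes over the chains in $\Sigma$. Only finitely many chains contribute near each point, so the arrows remain quasi-isomorphisms. On the left we obtain $\mathcal Z_\bullet\otimes\cK_X[-2n]$, which is quasi-isomorphic to $\cK_X[-2n]$. On the right we obtain a complex of c-soft sheaves whose compactly supported sections form $A'$. Since $X$ has finite cohomological dimension,
\[ H^k(A')\cong\HH^{k-2n}_c(X,\cK_X)=\IH^c_{2n-k}(X,\pi).\]
The evaluation $H^{-k}(A)\otimes H^k(A')\to\CC$ is the required pairing.

Enlarging the atlas gives a continuous restriction map between the complexes $A$, whose transpose is compatible with the arrows above. It is a quasi-isomorphism, so it induces a homeomorphism on cohomology by the open mapping theorem. Thus the topology and the pairing do not depend on the atlas.

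(1) We argue as in Serre~\cite{Serre}. By the Hahn-Banach theorem, $H^k(A')$ maps onto the dual of $H^{-k}(A)$. The map is injective exactly when every continuous functional vanishing on the kernel of $d:A^{-k}\to A^{-k+1}$ lies in the image of the transpose of $d$. By the closed range theorem, this happens exactly when $d$ has closed range, that is, when $\IH_{k-1}(X,\pi)$ is Hausdorff.

(2) By Theorem~\ref{thm:euler}, $A$ has finite dimensional cohomology. Its differentials therefore have closed range, and (1) gives nondegeneracy. Since $\cK_X$ vanishes in degrees below $-2n$, we have $\IH_k(X,\pi)=0$ for $k>2n$. Duality gives the vanishing for $k<0$.

(3) Take the atlas whose only chart is $P=Q=X$. Then $C=\Omega^\bullet_X[n]$, and $S$ is the restriction of the sheaf $\Omega_{X\times X}^\bullet[n]$ to the diagonal $\delta$. The pull-back $\delta^*:S\to C$ is a filtered left inverse of the inclusion. It commutes with $\iota$, because every lift equals $\delta_*\pi$ along the diagonal.

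With the appropriate signs, sending a holomorphic form $\eta$ to $\gamma\mapsto\delta^*\gamma\wedge\eta$ defines a chain map $\Omega_X^\bullet[n]\to S^\vee$. It intertwines $\pm\iota_\pi$ with the transpose of $\iota$. Its component on forms of degree $a$ in the first variable has degree $-a\le0$ in $E^\vee$. Being a chain map, it therefore lands in $\DR_Q\tau_{\le0}E^\vee$. By the normalization $N_X=\omega_X$, it induces, up to signs, a section of $\mathcal B_{X,X}\to\cK_X[-2n]$. Its composite with $\mathcal B_{X,X}\to\cK_X^\vee$ is $\eta\mapsto(\zeta\mapsto\pm\zeta\wedge\eta)$. This proves (3).
\end{proof}

\section{Resolutions and blow-ups}

Recall that a proper surjective map $f:Y\to X$ from a manifold of dimension $n$ is \emph{small} if the locus where the fibres have dimension at least $r$ has codimension greater than $2r$, for every $r\ge1$.

\begin{thm}\label{thm:small}
Let $(Y,\pi_Y)$ be a holomorphic Poisson manifold and $f:Y\to X$ a small projective Poisson map. Let a finite group $\Gamma$ act on $Y$ over $X$, so that $f$ is a Galois covering with group $\Gamma$ over a dense Zariski open set $X^0\subset X_\reg$. Then
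\[ \IH_k(X,\pi)\cong H_k(Y,\pi_Y)^\Gamma .\]
In particular, this applies to small projective Poisson resolutions, with $\Gamma$ trivial, and to finite quotients $X=Y/\Gamma$.
\end{thm}

\begin{proof}
The bivector $\pi_Y$ is $\Gamma$-invariant, since it is so over $X^0$. For a chart $Q$ of $X$, the graph of $f$ makes $Y\times Q$ a chart of $Y$. Let $M^Y$ be the corresponding module. Let $T$ be the exact functor which takes a sheaf on $Y$ to the $\Gamma$-invariants in the direct image of its Godement resolution, truncated to finite length. Let $E$ be the union of the complexes $F_pE=T(F_p\DR_YM^Y)$. It represents the invariant part of the filtered direct image of $\omega_Y$.

Since $f$ is small, $Rf_*\CC[n]$ is the intersection complex of a local system. By (S4), $E$ is strict and its only cohomology is $\cH^0(E)\cong M_Q$. Normalize this isomorphism by the trace over $X^0$. It is then natural in $Q$, by (S1).

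Since $f$ is Poisson, $\pi_Y$ has invariant lifts to $Y\times Q$ of the form $\pi_Y+\Lambda_{\mathrm{mix}}+\Lambda_Q$, locally over $X$. The first two terms lower the degree in $E$. Lemma~\ref{lem:trunc} and the projection $Y\times Q\to Y$ thus give quasi-isomorphisms
\[ \cK_Q\leftarrow\KB(\DR_Q\tau_{\le0}E)\to\KB(\DR_QE)=T(\cK_{Y\times Q})\to T(\cK_Y).\]
They are natural in $Q$. Glue them and take hypercohomology.
\end{proof}

\begin{thm}\label{thm:blowup}
Let $f:Y\to X$ be the blow-up of a complex manifold along a closed submanifold $Z$ of codimension $c\ge2$. Suppose that $X$ and $Y$ have holomorphic Poisson structures for which $f$ is a Poisson map. Then $Z$ is a Poisson submanifold, and
\[ H_k(Y,\pi_Y)\cong H_k(X,\pi)\oplus H_{k-c}(Z,\pi|_Z)^{\oplus(c-1)} .\]
\end{thm}

\begin{proof}
We first make $c_1(\omega_Y)$ act on the complex $(\cA_Y^{\bullet,\bullet},D)$, where $D=\db+\partial_{\pi_Y}$ and $\cA_Y^{a,b}$ has degree $b-a$. For a smooth vector field $v$ of type $(1,0)$, put $L_v=[\partial,\iota_v]$. For a smooth function $\varphi$, one has
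\[ [D,\partial\varphi\wedge]=\db\partial\varphi\wedge{}+L_{v_\varphi},\qquad v_\varphi=\pm\pi_Y^\sharp(\partial\varphi),\]
with a universal sign.

Fix a Hermitian metric on $\omega_Y$. For a local holomorphic volume form $\mu$, let $\varphi=\log|\mu|^2$, and let $m_\mu$ be the modular vector field. This is a holomorphic Poisson vector field, so $L_{m_\mu}$ commutes with $D$. With a suitable sign convention, $m_{g\mu}=m_\mu+v_{\log g}$. Hence
\[ \lambda=[D,\partial\varphi\wedge]-L_{m_\mu}=\db\partial\varphi\wedge{}+L_{v_\varphi-m_\mu} \]
is independent of $\mu$. It is a global operator of degree $0$ which commutes with $D$.

Let $\tau_b\subset f_*\cA_Y^{\bullet,\bullet}$ be the canonical truncation with respect to $\db$ in antiholomorphic degrees at most $b$. This is a subcomplex, and $\tau_b/\tau_{b-1}$ is quasi-isomorphic to $R^b=(R^bf_*\Omega_Y^\bullet,\partial_{\pi_Y})$. The following is known (see~\cite{RYY}). One has $f_*\Omega_Y^a=\Omega_X^a$, and $R^b=0$ for $b\ge c$. For $1\le b\le c-1$, restriction to the exceptional divisor identifies $R^bf_*\Omega_Y^a$ with $h^b\,\Omega_Z^{a-b}$, where $h$ is the relative hyperplane class.

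The operator $\lambda$ maps $\tau_b$ to $\tau_{b+1}$. It induces a chain map $R^b\to R^{b+1}$, which is cup product with a nonzero multiple of $c_1(\omega_Y)$. As $\omega_Y$ has degree $1-c\neq0$ on the exceptional fibres, this map is an isomorphism for $1\le b\le c-2$. For $b=0$ it is a nonzero multiple of the restriction $\Omega_X^\bullet\to\Omega_Z^\bullet$. The kernel of restriction is therefore stable under $\partial_\pi$. It follows that $Z$ is a Poisson submanifold and that $R^1$ is its Koszul-Brylinski complex.

Push-forward of forms as currents commutes with $D$, and restricts on $\tau_0=R^0$ to the inclusion of holomorphic forms into currents. That inclusion is a quasi-isomorphism. So $R^0\to\tau_1$ splits in the derived category, and $\tau_1\to R^1$ has a section $s$. By induction on $b$, the map
\[ (\mathrm{incl},s,\lambda s,\dots,\lambda^{b-1}s):R^0\oplus(R^1)^{\oplus b}\to\tau_b \]
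is an isomorphism in the derived category for $b\le c-1$. Take $b=c-1$ and hypercohomology in degree $n-k$.
\end{proof}

\section{Examples}

\begin{ex}\label{ex:kahler}
K\"ahler forms cannot be used in Theorem~\ref{thm:main}. For $\pi=0$, they would give the groups $\bigoplus_{n+a-b=k}H^b(X,\Omega_X^a)$. Let $X$ be compact, with an isolated singular point of embedding dimension $e>n$. Then $\Omega_X^e$ has a nonzero section supported at that point, so the group with $k=n+e$ is nonzero. The group with $k=n-e$ vanishes, since it involves only cohomology in degrees $b\ge e>n$.
\end{ex}

\begin{ex}
Let $X$ be a projective variety having a projective resolution whose Hodge numbers $h^{a,b}$ vanish for $a\ne b$. Toric varieties and Schubert varieties are of this kind. By the decomposition theorem, $\Ih^{a,b}=0$ for $a\neq b$. Theorem~\ref{thm:euler} then gives, for every Poisson structure,
\[ \IH_k(X,\pi)=0\quad(k\ne n),\qquad\dim\IH_n(X,\pi)=\sum_j\dim\IH^j(X).\]
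For the smooth quadric surface this is the group $\CC^4$ found in~\cite{Stienon}. For the quadric cone in $\mathbb P^3$ it is $\CC^3$, and for the nodal quadric threefold it is $\CC^6$.
\end{ex}

\begin{ex}
We give a singular space on which the homology depends on $\pi$. Let $\mathfrak g$ be the complex Lie algebra with basis $e_1,\dots,e_4$ and nonzero brackets $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. Let $\gamma$ be the involution which fixes $e_1$ and negates $e_2,e_3,e_4$. Let $Y$ be the quotient of the simply connected group of $\mathfrak g$ by a $\gamma$-stable lattice. The bivector field $\pi=e_2\wedge e_3$ is Poisson and $\gamma$-invariant. So $X=Y/\langle\gamma\rangle$ is a singular compact Poisson space of dimension $4$.

Invariant forms compute the Dolbeault cohomology of $Y$ by a theorem of Sakane~\cite{Sakane}. Theorem~\ref{thm:small} therefore gives
\[ \IH_*(X,\pi)\cong\big(H(\wedge^\bullet\mathfrak g^*,\partial_\pi)\otimes H^\bullet(\bar{\mathfrak g})\big)^\gamma .\]
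In the dual basis, $\partial_\pi$ kills all monomials except two:
\[ \partial_\pi(e^2e^4)=\pm e^1,\qquad\partial_\pi(e^2e^3e^4)=\pm e^1e^3 .\]
The dimensions of the $(+1,-1)$-eigenspaces of $\gamma$ are as follows.
\[
\begin{array}{c|ccccc}
\text{degree}&0&1&2&3&4\\ \hline
H(\wedge^\bullet\mathfrak g^*,\partial_\pi)&(1,0)&(0,3)&(2,2)&(3,0)&(0,1)\\
H^\bullet(\bar{\mathfrak g})&(1,0)&(1,1)&(1,1)&(1,1)&(0,1)
\end{array}
\]
Hence the dimensions of $\IH_0(X,\pi),\dots,\IH_8(X,\pi)$ are
\[ 0,\ 4,\ 6,\ 8,\ 12,\ 8,\ 6,\ 4,\ 0 ,\]
which are symmetric, as Theorem~\ref{thm:main} requires. Their sum is $48$. For the zero bracket the sum is $64$, while the Betti numbers of $X$ add up to $32$ by Nomizu's theorem~\cite{Nomizu}. Both inequalities of Theorem~\ref{thm:euler} are strict in this case.
\end{ex}

\end{document}
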